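\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Slow bootstrap percolation and Tur\'an's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform hypergraph. In each round of the $H$-bootstrap process we add to a hypergraph on $n$ vertices all edges that complete a new copy of $H$. Bollob\'as asked for how many rounds such a process can go on. For the complete hypergraphs $K_r^{(k)}$ with $r>k\ge3$ the answer was known only up to a constant factor. We show that, with the possible exception of $K_5^{(3)}$, it is asymptotically equal to the Tur\'an number of $K_r^{(k)}$ minus an edge. The proof needs no information about the extremal hypergraphs, and gives the corresponding formula for a large class of rules $H$, including almost every graph and almost every $k$-uniform hypergraph. We also give an outerplanar graph with quadratic maximum running time.
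\end{abstract}

\section{Introduction}

The process studied in this paper goes back to the work of Bollob\'as~\cite{Bol} on weak saturation, and was placed in the setting of bootstrap percolation by Balogh, Bollob\'as and Morris~\cite{BBM}. Fix a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$, and let $G_0$ be a set of ``infected'' edges of the complete $k$-graph $K_n^{(k)}$. For $t\ge1$ put
\[
 G_t=G_{t-1}\cup\{e\in E(K_n^{(k)}): e\text{ lies in a copy of $H$ in }G_{t-1}+e\}.
\]
This is the \emph{$H$-bootstrap process}. Its \emph{running time} is the least $t$ with $G_t=G_{t+1}$, and $M_H(n)$ denotes the largest running time over all choices of $G_0$.

The problem of finding $M_H(n)$ is also due to Bollob\'as. Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and, independently, Matzke~\cite{Mat} proved that $M_{K_4}(n)=n-3$ and that larger cliques can run for superlinear time. Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} showed that $M_{K_r}(n)=\Theta(n^2)$ for $r\ge6$. Fabian, Morris and Szab\'o studied general graphs, and proved among much else that $M_H(n)=\Theta(n^2)$ for almost every graph $H$; see their survey~\cite{FMS}.

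For $k\ge3$, Noel and Ranganathan~\cite{NR} proved that $M_{K_r^{(k)}}(n)=\Theta(n^k)$ if $r\ge k+2$. They conjectured that the tetrahedron $K_4^{(3)}$ has only quadratic running time, but Hartarsky and Lichev~\cite{HL} and Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL} showed that the order is $n^k$ for $r=k+1$ as well. These results do not identify the leading constant, or show that it exists.

An upper bound of Tur\'an type was recently found by Liu, Nie, Piga and Sch\"ulke~\cite{LNPS}. In the form we need, it reads as follows. Let $\cH^-=\{H-f:f\in E(H)\}$, let $\ex(n,\cH^-)$ be the largest number of edges in an $n$-vertex $k$-graph containing no member of $\cH^-$, and let
\[
 \pi^-(H)=\lim_{n\to\infty}\ex(n,\cH^-)\Big/\binom nk
\]
be the corresponding Tur\'an density. Then $M_H(n)\le(\pi^-(H)+o(1))\binom nk$. Our aim is to show that this bound is usually the truth, that is,
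\begin{equation}\label{eq:main}
 M_H(n)=(\pi^-(H)+o(1))\binom nk .
\end{equation}
We start with cliques. Write $K_r^{(k)-}$ for $K_r^{(k)}$ with one edge deleted.

\begin{theorem}\label{thm:cliques}
Let $r>k\ge3$ with $(r,k)\ne(5,3)$. Then, as $n\to\infty$,
\[
 M_{K_r^{(k)}}(n)=(1+o(1))\ex\bigl(n,K_r^{(k)-}\bigr).
\]
\end{theorem}

So, asymptotically, Bollob\'as's problem for these cliques is the same as a classical Tur\'an problem, and every bound for one is a bound for the other. For example, by the results of Frankl and F\"uredi~\cite{FF} and Baber and Talbot~\cite{BT} on $K_4^{(3)-}$,
\[
 0.2857\ldots=\frac27\le\lim_{n\to\infty}M_{K_4^{(3)}}(n)\Big/\binom n3\le0.2871 .
\]
For the simplex $K_{k+1}^{(k)}$, the prefactor was determined in~\cite{HL} up to a factor exponential in $k$. Theorem~\ref{thm:cliques} shows that the limit of $M_{K_{k+1}^{(k)}}(n)/\binom nk$ is $1-O(\log k/k)$; see the end of Section~\ref{sec:stable}. Thus for large $k$ the process can infect nearly all the edges of $K_n^{(k)}$ one at a time.

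Apart from the tetrahedron, Theorem~\ref{thm:cliques} is a special case of a general result. The \emph{minimum codegree} of $H$ is the least number of edges containing a set of $k-1$ vertices. Call $H$ \emph{stable} if the $H$-bootstrap process on $V(H)$, started from $H$ itself, adds no edge. Every regular $k$-graph is stable, since replacing one of its edges by a non-edge increases the maximum degree.

\begin{theorem}\label{thm:stable}
Let $H$ be a stable $k$-graph. Suppose that either $k\ge4$ and $H$ has minimum codegree at least $2$, or $k=3$ and $H$ has minimum codegree at least $4$. Then \eqref{eq:main} holds.
\end{theorem}

Stability cannot be omitted, however large the codegree; see Section~\ref{sec:problems}. The construction behind Theorem~\ref{thm:stable} also works for typical graphs, although not for complete ones.

\begin{theorem}\label{thm:random}
For each $k\ge2$, the proportion of $k$-graphs $H$ on $[h]$ that satisfy \eqref{eq:main} tends to $1$ as $h\to\infty$. In particular, for almost every graph $H$,
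\[
 M_H(n)=\Bigl(1-\frac1{\chi^-(H)-1}+o(1)\Bigr)\binom n2,
 \qquad\text{where }\chi^-(H)=\min_{f\in E(H)}\chi(H-f).
\]
\end{theorem}

All these rules are rather dense. In the other direction, Fabian, Morris and Szab\'o (see~\cite{FMS2,FMS}) raised the question of whether tree-width two forces $M_H(n)=O(n)$. A short separate construction shows that it does not.

\begin{theorem}\label{thm:outer}
There is a connected outerplanar graph $H$ with $M_H(n)=\Theta(n^2)$.
\end{theorem}

Our lower bounds use chains of copies of $H$, as introduced in~\cite{BPRS,Mat}. The ideas of letting different copies share initially infected edges, and of joining long chains by short ones, come from~\cite{BKPS}; sharing of this kind also underlies the constructions in~\cite{NR,HL,EJKL}. The new task here is to run a chain through almost all the edges of a nearly extremal $\cH^-$-free hypergraph whose structure is unknown, using only a small proportion of extra vertices.

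We prove the upper bound in Section~\ref{sec:upper} and Theorem~\ref{thm:stable} in Section~\ref{sec:stable}. The tetrahedron needs a further idea and is treated in Section~\ref{sec:tetra}. Theorems~\ref{thm:random} and~\ref{thm:outer} are proved in Section~\ref{sec:graphs}, and Section~\ref{sec:problems} contains open problems.

\section{An upper bound on $M_H(n)$}\label{sec:upper}

The bound in this section is essentially that of~\cite{LNPS}; we include a proof for completeness. The \emph{$s$-blow-up} of a $k$-graph is obtained by replacing each vertex by a class of $s$ vertices and each edge by the corresponding complete $k$-partite $k$-graph. We use the standard consequence of supersaturation~\cite{ES} (see~\cite[Section 2]{Kee}) that the Tur\'an density of a finite family does not change when every member is replaced by its $s$-blow-up.

\begin{lemma}\label{lem:upper}
If $H$ is a $k$-graph with at least two edges, then $M_H(n)\le(\pi^-(H)+o(1))\binom nk$.
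\end{lemma}

\begin{proof}
Given a process, form a $k$-graph $D$ by choosing one newly infected edge from each round. Fix $s>3e(H)^2$. It suffices to show that $D$ does not contain the $s$-blow-up of $H-f_0$ for any edge $f_0$.

Suppose that it does, and choose a vertex from each class independently and uniformly. This gives a copy of $H$ in $K_n^{(k)}$ all of whose edges, except perhaps the image of $f_0$, lie in $D$. So the whole copy is eventually infected, and the infection times of its last two edges differ by at most $1$. Hence there are always distinct edges $f,f'$ of $H$, with $f\ne f_0$, whose images have infection times differing by at most $1$.

Now fix $f$ and $f'$, and condition on all choices except that for one vertex of $f\setminus f'$. The image of $f'$ is then determined, while the image of $f$ is uniform among $s$ edges of $D$, which have distinct infection times. So the event above has probability at most $3/s$ for this pair. Summing over the pairs gives $1\le3e(H)^2/s$, a contradiction.
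\end{proof}

\section{Lower bounds on $M_H(n)$ for stable hypergraphs}\label{sec:stable}

In this section we prove Theorem~\ref{thm:stable}. We first set up some tools that will be used again later. Throughout, $H$ is a $k$-graph on $h$ vertices, each of which lies in at least two edges. Two vertices of a hypergraph are \emph{joined} if some edge contains both.

A \emph{schedule} is a $k$-graph $\Omega$, together with a \emph{time} $\theta(e)\in\{0,1,2,\dots\}$ for each edge, with the following property:
\begin{quote}
if all but at most one of the edges of a copy of $H$ lie in $\Omega$, then all of them do, and the two largest of their times (counted with multiplicity) differ by at most $1$.
\end{quote}
We always start the process from the edges of time $0$.

\begin{observation}\label{obs:schedule}
If a schedule has at most $n$ vertices, and an edge of time $T$ is eventually infected, then $M_H(n)\ge T$.
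\end{observation}

\begin{proof}
Adding isolated vertices preserves the schedule property, since no $H-f$ has an isolated vertex. By induction, $G_t\subseteq\{e\in\Omega:\theta(e)\le t\}$ for every $t$.
\end{proof}

Fix two edges of $H$ that meet in a set $S_0$ of $k-1$ vertices. A \emph{cell} is a copy of $H$ with a specified isomorphism to $H$, which gives each vertex a \emph{role}. The copies of the two fixed edges are the \emph{live} edges of the cell, and its other edges are \emph{static}. The two vertices lying in exactly one live edge are its \emph{pins}, and the $h-k-1$ vertices lying in neither are its \emph{helpers}. Static edges will always have time $0$, so the infection of one live edge causes that of the other.

Let $e,e'$ be distinct edges of $\Omega$ with $|\theta(e)-\theta(e')|\le1$. To add a \emph{connector} from $e$ to $e'$, write down a list consisting of the vertices of $e$, then $3k$ new vertices, and then the vertices of $e'$. On every $k+1$ consecutive terms place a cell, with new helpers of its own, whose live edges are the first $k$ and the last $k$ of these terms. The new live edges get time $\theta(e)$. Clearly, if $e$ is ever infected then so is $e'$.

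\begin{lemma}\label{lem:connector}
Suppose that $H$ is stable and that every pair of its vertices lies in at least two edges. Then adding a connector to a schedule gives a schedule.
\end{lemma}

\begin{proof}
Every new edge contains a new vertex, so we need only consider a copy $K$ of some $H-f$ that contains a new vertex. Any two vertices of $K$ are joined. We claim that $V(K)$ is the vertex set of a cell of the connector. This is clear if $K$ contains a new helper.

Otherwise all vertices of $K$ appear in the list. A new term is joined only to terms at most $k$ positions away, so $K$ cannot have both a new term in position at most $2k$ and a new term in position greater than $3k$. By symmetry, assume that it has none of the second kind. Then its old vertices belong to $e$. Giving them their positions at the start of the list, we see that all positions in $K$ are within $k$ of each other. This proves the claim.

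Two cells of the connector meet either in a common live edge or in fewer than $k$ vertices, and the only $k$-sets of old vertices within these cells are $e$ and $e'$. So $V(K)$ induces exactly a cell. By stability, the copy of $H$ extending $K$ is that cell, and its two largest times differ by at most $1$.
\end{proof}

\medskip
\noindent\textbf{The construction.}
Let $\Gamma$ be a non-empty $\cH^-$-free $k$-graph on $[m]$, and let $\eps>0$. Assign distinct odd positive integers $d_E$ to the edges $E$ of $\Gamma$, and let $L$ be a large integer with $L\equiv1\pmod{2\prod_Ed_E}$. Take disjoint copies $V_1,\dots,V_m$ of $\ZZ_L$. For an edge $E=\{i_1<\dots<i_k\}$ of $\Gamma$, the \emph{box} of $E$ is the set of all $k$-sets with one vertex in each of $V_{i_1},\dots,V_{i_k}$. We identify the box with $[L]^k$ by listing each of these classes as $d_E,2d_E,\dots,Ld_E$.

We shall traverse each box along the \emph{snake}, the graph on $[L]^k$ whose edges (or \emph{steps}) are as follows. For $p\in[k]$ and $a\in[L-1]$, a step changes coordinate $p$ from $a$ to $a+1$; the coordinates before the $p$th all equal $L$ if $a$ is odd and all equal $1$ if $a$ is even; the coordinates after the $p$th are arbitrary. Since $L$ is odd, induction on $k$ shows that the snake is a Hamilton path from $(1,\dots,1)$ to $(L,\dots,L)$.

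All steps with the same $E$, $p$ and $a$ will be carried out by one \emph{gate}. Its \emph{pins} are the $a$th and $(a+1)$st vertices $z,z'$ of $V_{i_p}$. For each $q\ne p$ it has a \emph{base}, namely the set of vertices of $V_{i_q}$ that occur in these steps. Thus
\begin{equation}\label{eq:bases}
 \text{the base in $V_{i_q}$ is a single vertex if $i_q<i_p$, and is $V_{i_q}$ if $i_q>i_p$.}
\end{equation}
The steps in question join $S+z$ to $S+z'$, where $S$ consists of one vertex from each base. Gates with the same $E$, the same $p$ and the same parity of $a$ form a \emph{family}. They all have the same bases.

For each family and each of the $h-k-1$ helper roles, take a pool of $\lceil\eps L\rceil$ new vertices. The $i$th \emph{fibre} consists of $V_i$ and the pools of all families with pins in $V_i$. Each gate will receive one helper from each pool of its family; its pins and helpers form its \emph{core} $Q$. Let $J$ be the graph in which two vertices are adjacent if they lie in a common core.

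\begin{lemma}\label{lem:cores}
For large $L$, the helpers can be chosen so that every clique of $J$ with at least two vertices lies in the core of exactly one gate.
\end{lemma}

\begin{proof}
It is enough to ensure that every edge of $J$ lies in just one core and that every triangle lies in a core. This holds when the cores consist of the pins alone: the numbers $d_E$ are distinct, and a signed sum of three of them is odd and of absolute value less than $L$, so there are no triangles.

Now add the helpers one at a time. When extending a core $Q$, choose a vertex of the appropriate pool that lies in fewer than $2/\eps$ cores and is at distance at least $3$ from $Q$ in the current graph $J$. Such a choice preserves both properties. A family has at most $L$ gates, so the first requirement excludes at most half of the pool. The degrees in $J$ stay bounded independently of $L$, so the second excludes $O(1)$ vertices.
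\end{proof}

For each family, fix a bijection between its bases and $S_0$. For each gate, with core $Q$, and each set $S$ consisting of one vertex from each of its bases, place a cell on $Q\cup S$. Here the vertices of $S$ take their roles from this bijection, the helpers take theirs from their pools, and the two pins take the two remaining roles in an order fixed for the gate. The live edges of the cell are $S+z$ and $S+z'$.

Let $\Omega$ be the union of all these cells. A static edge contains a helper or both pins, so it lies in no box. Give the static edges time $0$, and give the $e(\Gamma)L^k$ edges in the boxes the times $0,1,2,\dots$, box after box, following the snake within each box.

\begin{lemma}\label{lem:key}
If $H$ is as in Theorem~\ref{thm:stable}, then $(\Omega,\theta)$ is a schedule.
\end{lemma}

\begin{proof}
The vertices of a cell lie in the $k$ fibres corresponding to an edge of $\Gamma$, and two of them share a fibre only if both are in the core. With Lemma~\ref{lem:cores}, this has two consequences.
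\begin{enumerate}
\item[(i)] An edge of $\Omega$ that meets $k$ different fibres projects to an edge of $\Gamma$.
\item[(ii)] Two joined vertices of one fibre lie in the core of a unique gate, and every edge containing both belongs to a cell of that gate.
\end{enumerate}

Let $K$ be a copy of some $H-f$ in $\Omega$. We first show that $V(K)$ is the vertex set of a cell. Since $\Gamma$ is $\cH^-$-free, (i) implies that some fibre contains two vertices $u,u'$ of $K$. Choose the fibre of \emph{largest} index with this property. Any two vertices of $K$ are joined, so by (ii) and Lemma~\ref{lem:cores} all vertices of $K$ in this fibre lie in the core $Q$ of one gate. By \eqref{eq:bases} and the choice of the fibre, $K$ has at most one vertex in each base of this gate.

We claim that every vertex of $K$ outside $Q$ lies in one of these bases. If $k\ge4$, then every three vertices of $H$ lie in at least two edges. So every other vertex of $K$ lies in an edge with $u$ and $u'$, and the claim follows from (ii). If $k=3$, then $u$ and $u'$ lie together in at least three edges of $K$. By (ii) the third vertices of these edges lie in $Q$ or in the two bases, so at least one lies in $Q$. Hence $K$ contains three vertices of $Q$, one of which is a helper $w$. All gates using $w$ have the same bases, so any vertex outside the fibre of $w$ that is joined to $w$ lies in one of these bases. This proves the claim.

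As $|Q|=h-k+1$, it follows that $V(K)=Q\cup S$ is the vertex set of a cell. Next we check that $\Omega$ induces exactly the cell on this set. If an edge within $Q\cup S$ has two vertices in $Q$, then by (ii) it comes from a cell of the same gate, in which its vertices have the same roles. Otherwise it has the form $S+w$. If $w$ is a pin, this is a live edge. If $w$ is a helper, the edge comes from a cell of the same family, and again its vertices have the same roles there.

By stability, the copy of $H$ extending $K$ is the cell itself. Its live edges have consecutive times and its other edges have time $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $\Gamma$ with $\ex(m,\cH^-)$ edges, and add to $\Omega$ a connector from the last edge of each box to the first edge of the next. By Lemmas~\ref{lem:connector} and~\ref{lem:key} the result is a schedule. All edges in the boxes are eventually infected, and the last has time $e(\Gamma)L^k-1$.

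For large $L$ there are at most $(m+C\eps)L$ vertices, where $C$ depends only on $\Gamma$ and $H$. The admissible values of $L$ have bounded gaps, so Observation~\ref{obs:schedule} gives
\[
 \liminf_{n\to\infty}M_H(n)\Big/\binom nk\ge\frac{k!\,\ex(m,\cH^-)}{(m+C\eps)^k}.
\]
Letting $\eps\to0$ and then $m\to\infty$, the right-hand side tends to $\pi^-(H)$. Lemma~\ref{lem:upper} gives the matching upper bound.
\end{proof}

The clique $K_r^{(k)}$ is stable and has minimum codegree $r-k+1$. For $r>k\ge3$ we also have $\pi^-(K_r^{(k)})>0$, since $K_r^{(k)-}$ is not $k$-partite. So we have proved Theorem~\ref{thm:cliques} except when $(r,k)=(4,3)$.

\begin{remark*}
The estimate for simplices in the introduction follows from a variant of a construction of Frankl and R\"odl~\cite{FR}. Colour the vertices equitably with $\ZZ_\ell$, and take all $k$-sets that use every colour and whose colour sum is neither $0$ nor $1$. Every $(k+1)$-set contains at least two non-edges, and the limiting density is at least $1-2/\ell-\ell e^{-k/\ell}$. With $\ell=\lfloor k/(2\log k)\rfloor$ this is $1-O(\log k/k)$.
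\end{remark*}

\section{Maximum running time in the $K_4^{(3)}$-bootstrap process}\label{sec:tetra}

In this section $H=K_4^{(3)}$. The difficulty is that gates now enlarge their own bases: if $zz'x$, $zxy$ and $z'xy$ are infected, then so is $zz'y$. A gate built for one box therefore starts to act in others. To deal with this we use just one path of gates in each class, and have the process itself switch these gates on once they can do no harm. The remaining steps of the snakes are routed through extra vertices.

Let $\Gamma$ be a non-empty $K_4^{(3)-}$-free $3$-graph on $[m]$, let $L$ be large and odd, and let $V_1,\dots,V_m$ be disjoint copies of $[L]$. We build $(\Omega,\theta)$ in four stages.

\medskip
\noindent\textbf{Snakes.}
Put $b=\lceil\sqrt L\rceil$. In each class, give the pair $\{a,a+1\}$ the \emph{label} $(a\bmod b,\lfloor a/b\rfloor)$. Say that two vertices of a class \emph{conflict} if they belong to such pairs (possibly the same pair) whose labels agree in at least one coordinate. Each vertex conflicts with $O(\sqrt L)$ others. By Dirac's theorem there is therefore a Hamilton path $P_i$ on $V_i$ in which consecutive vertices never conflict.

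For an edge $\{i<j<l\}$ of $\Gamma$, define the snake in its box by ordering $V_i$ along $P_i$, and ordering $V_j$ and $V_l$ in the natural way. The steps in the first coordinate join $zxy$ to $z'xy$, where $zz'\in E(P_i)$.

\medskip
\noindent\textbf{Turns.}
The other steps in this box fall into four families, according to the coordinate changed and the parity of $a$. Each family consists of all steps
\[
 zxy,\ zx'y\qquad(xx'\in M,\ y\in B)
\]
for some fixed $z$, $M$ and $B$. Here $z$ is an end of $P_i$. Either $M$ is a matching of pairs $\{a,a+1\}$ in $V_j$ and $B=V_l$, or $M$ is such a matching in $V_l$ and $B$ is a single vertex of $V_j$.

For each family we build a \emph{turn}. It has new vertices $u_\alpha$ and $v_\beta$, where $\alpha$ and $\beta$ range over the first and second coordinates of the labels occurring in $M$. Let $xx'\in M$ have label $(\alpha,\beta)$, and write $u=u_\alpha$ and $v=v_\beta$. For every $y\in B$, replace the step above by the sequence
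\[
 zxy,\quad uxy,\quad uvy,\quad ux'y,\quad zx'y,
\]
and put the following edges into $\Omega$ with time $0$:
\[
 zux,\quad zux',\quad zuy,\quad uvx,\quad uvx',\quad vxy,\quad vx'y.
\]
Any two consecutive triples of the sequence now lie in a tetrahedron whose other two edges have time $0$.

Call the triples in the lengthened snakes \emph{live}. They are all distinct, because a label determines a pair of $M$. Order the boxes so that their smallest indices are non-decreasing. Put the live triples into $\Omega$ with times $0,1,2,\dots$, box after box, following the lengthened snakes. Let $s_i$ be the number of live triples belonging to boxes whose smallest index is less than $i$.

\medskip
\noindent\textbf{Gates.}
For each $i$ and each $zz'\in E(P_i)$, add the edge $zz'x$ with time $s_i$ whenever $x$ lies in a class other than $V_i$, or is a new vertex of a turn with $B=V_i$.

\medskip
\noindent\textbf{Switches.}
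For each $i<j$ we build a \emph{switch} with four new vertices $w,w',p_0,p_1$. Let $c:V_i\to\{0,1\}$ be a proper colouring of $P_i$. In the table below, $z$ and $x$ range over $V_i$ and $V_j$, and $zz'$ and $xx'$ range over $E(P_i)$ and $E(P_j)$. We add the following edges:
\[
\begin{array}{ll}
 \text{with time $0$:}&wzz',\quad w'zx,\quad wp_{c(z)}z,\quad w'p_{c(z)}z;\\[2pt]
 \text{with time $s_i$:}&ww'p_0,\quad ww'p_1,\quad ww'z,\quad w'zz';\\[2pt]
 \text{with time $s_j$:}&w'xx'.
\end{array}
\]
The edges $ww'p_0$ and $ww'p_1$ are the \emph{triggers} of the switch. Once both are infected, the process infects all edges $ww'z$, then all edges $w'zz'$, and then all edges $zz'x$ with $x\in V_j$.

\begin{lemma}\label{lem:tetra}
The pair $(\Omega,\theta)$ is a schedule.
\end{lemma}

\begin{proof}
Let $K$ be a set of four vertices spanning at least three edges of $\Omega$. We must show that $K$ spans four edges and that the two largest times differ by at most $1$. Any two vertices of $K$ are joined. Two vertices of $V_i$ are joined only if they are adjacent in $P_i$, so $K$ has at most two vertices in each class. New vertices of different turns or switches are never joined. There are thus three cases.
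\begin{enumerate}
\item Suppose that $K$ has no new vertex. As $\Gamma$ is $K_4^{(3)-}$-free, $K$ contains an edge $zz'$ of some $P_i$. If its other two vertices lie in one class $V_j$, then $K$ spans four edges, with times $s_i,s_i,s_j,s_j$.

Otherwise $K=\{z,z',x,y\}$ with $x$ and $y$ in different classes. The edges $zz'x$ and $zz'y$ have time $s_i$. At least one of $zxy$ and $z'xy$ is an edge, so both lie in one box. If $i$ is the smallest index of this box, then their times are consecutive and at least $s_i$. If not, both times are less than $s_i$.

\item Suppose that $K$ contains a new vertex of the turn given by $z$, $M$ and $B$. Every vertex of $K\setminus B$ is then $z$, a vertex of $M$, or a new vertex of this turn. At most one is a vertex $u_\alpha$, and at most one is $z$ or a vertex $v_\beta$. Also, at most one is a vertex of $M$, since two vertices of $M$ joined to the same new vertex conflict, and so are not joined to each other. Hence $|K\cap B|\in\{1,2\}$.

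If $K\cap B=\{y\}$, then $K$ is $\{z,u_\alpha,x,y\}$ or $\{u_\alpha,v_\beta,x,y\}$, where $(\alpha,\beta)$ is the label of the pair of $M$ containing $x$. So $K$ spans two edges of time $0$ and two consecutive live triples.

If $K\cap B=\{y,y'\}$, then $B=V_l$ for some $l$, and $yy'\in E(P_l)$. The other two vertices form a joined pair of the form $zu$, $ux$, $uv$ or $vx$. Such a pair forms an edge with every vertex of $B$. These edges have time at most $s_l$, because $l$ is not the smallest index of the box to which the turn belongs. The two triples of $K$ containing $yy'$ are edges of time $s_l$.

\item Suppose that $K$ contains a new vertex of the switch for $i<j$. If $K$ contains $p_0$ or $p_1$, then $K=\{p_{c(z)},w,w',z\}$, since vertices of $V_i$ of the same colour are not joined; the times are $0,0,s_i,s_i$. If $K$ contains $w$ but neither $p_0$ nor $p_1$, then $K=\{w,w',z,z'\}$, with times $0,s_i,s_i,s_i$. Otherwise $K$ is $\{w',z,z',x\}$, with times $0,0,s_i,s_i$, or $\{w',z,x,x'\}$, with times $0,0,s_j,s_j$.
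\end{enumerate}
In every case $K$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Only the tetrahedron remains. Add to $\Omega$ a connector from the last live triple of each box to the first of the next. For all $i<j$ with $s_i>0$, also add connectors from the live triple of time $s_i-1$ to both triggers of the switch for $i<j$. By Lemmas~\ref{lem:connector} and~\ref{lem:tetra} we have a schedule.

By induction on its time, every live triple is eventually infected. Indeed, the steps within turns and between boxes need only edges of time $0$. A step from $zxy$ to $z'xy$ along $P_i$ needs the edges $zz'x$ and $zz'y$. These are infected initially if $s_i=0$, and are otherwise supplied by the switches once the live triple of time $s_i-1$ has been infected.

There are at least $e(\Gamma)L^3$ live triples, and $mL+O(\sqrt L)$ vertices. So Observation~\ref{obs:schedule} gives
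\[
 \liminf_{n\to\infty}M_H(n)\Big/\binom n3\ge\frac{6e(\Gamma)}{m^3}.
\]
Taking $\Gamma$ extremal and letting $m\to\infty$, we match the bound of Lemma~\ref{lem:upper}.
\end{proof}

\section{Random rules and sparse rules}\label{sec:graphs}

For graphs, a copy of $H-f$ no longer joins every pair of its vertices, so the proof of Lemma~\ref{lem:key} does not apply. For a random graph we can use its rigidity instead.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $H$ be a uniformly random $k$-graph on $[h]$, with $h$ large.

Suppose first that $k\ge3$. With high probability the minimum codegree is at least $4$. If a permutation of $[h]$ sends $u$ to $u'\ne u$, then the $\binom{h-2}{k-1}$ sets of size $k$ containing $u$ but not $u'$ are sent to sets containing $u'$. Independently, each of them is with probability $1/4$ an edge whose image is a non-edge. So, with probability $1-h!\,e^{-\Omega(h^2)}$, every non-identity permutation sends at least two edges to non-edges. In that case $H$ is stable, and Theorem~\ref{thm:stable} applies.

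Now let $k=2$. With high probability $H$ has the following properties.
\begin{enumerate}
\item[(a)] Any two vertices have at least $h/5$ common neighbours, and each has at least $h/5$ neighbours that are not adjacent to the other.
\item[(b)] Between any two disjoint sets of at least $h/1000$ vertices, the edge density is at least $1/3$.
\item[(c)] Every injection from a subset of $[h]$ to $[h]$ that moves at least $h/100$ vertices sends at least two edges to non-edges.
\end{enumerate}
Here (a) and (b) follow from Chernoff's inequality. For (c), note that there are at most $(h+1)^h$ injections. For each one that moves $h/100$ vertices we can choose $\Omega(h^2)$ pairs such that these pairs and their images are all distinct, and then argue as above.

Fix such an $H$. As the two live edges, choose the edges of an induced path on three vertices, so that the pins are non-adjacent. Carry out the construction of Section~\ref{sec:stable}, including the connectors between boxes, with $\Gamma=K_m$ and $m=\chi^-(H)-1\ge2$. Call the resulting graph $\Omega$. We regard each cell of a connector as a gate forming a family by itself. Each gate has one base $B$. Every neighbour of a helper lies in $B$ or shares a core with that helper. So Lemma~\ref{lem:cores} gives the following, which is trivial for the cells of connectors:
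\begin{equation}\label{eq:two}
 \text{a vertex adjacent to two helpers of a core $Q$ lies in $Q\cup B$.}
\end{equation}

Let $\varphi$ be an embedding of some $H-f$ in $\Omega$, with image $K$. We shall show that $\varphi$ maps $H$ onto a cell. The vertices of $\Omega$ other than helpers induce a complete $m$-partite graph with some paths attached. The inner vertices of these paths have degree $2$ in this subgraph, and $\chi(K)>m$. Hence $K$ contains a helper $w$.

Let $B$ be the base of the family of $w$, and let $Z$ consist of $B$ and all pins of that family. Then $Z$ is a union of two independent sets, so (b) gives $|V(K)\cap Z|\le h/100$. By (a), $w$ has a neighbour $w'$ in $K$ outside $Z$, and so $w$ and $w'$ are helpers of one core $Q$. Let $A$ be the set of helpers of $Q$ that lie in $K$. Applying (a) and \eqref{eq:two} to $w$ and $w'$ gives $|A|\ge h/6$.

By (b), all but at most $h/1000$ vertices of $K$ outside $A$ have two neighbours in $A$, and by \eqref{eq:two} these vertices lie in $Z$. Thus $|A|\ge0.98h$. Now (a) shows that every vertex of $K$ has two neighbours in $A$, so $V(K)\subseteq Q\cup B$.

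For $u\in V(H)$, let $\sigma(u)$ be the role of $\varphi(u)$ in this gate. If a helper of $Q$ is adjacent to a vertex of $Q\cup B$, then their roles are adjacent in $H$. This is because two vertices of $Q$ share no other core, and a helper has the same role in all its gates. Since $\sigma$ is injective on $\varphi^{-1}(A)$, property (c) shows that it fixes every vertex of some set $A_0\subseteq\varphi^{-1}(A)$ with $|A_0|\ge0.97h$. For any $u$, all but at most one of the neighbours of $u$ in $A_0$ are then neighbours of $\sigma(u)$. By (a), this forces $\sigma(u)=u$. So $\varphi$ maps $H$ onto a cell.

It follows that $(\Omega,\theta)$ is a schedule. Counting as in the proof of Theorem~\ref{thm:stable}, we obtain $M_H(n)\ge(1-1/m-o(1))\binom n2$. By the Erd\H{o}s--Stone--Simonovits theorem, $\pi^-(H)=1-1/m$, and Lemma~\ref{lem:upper} completes the proof.
\end{proof}

A sparse rule can be made rigid in a different way, by leaving a copy of $H-f$ no spare vertices to use.

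\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Start with a \emph{bowtie}, consisting of triangles $cpq$ and $cp'q'$. Add a \emph{terminal} $x$ adjacent to $c$ and $p$, and a terminal $x'$ adjacent to $c$ and $p'$. At each vertex $u$ of the bowtie attach $\mu(u)$ pendant triangles, each with two new vertices. Let $X$ be the gadget obtained when the five values of $\mu$ are $10,20,30,40,100$, in some fixed order. Let $Y$, with terminals $y,y'$, be the gadget obtained from the values $50,60,70,80,90$.

Let $H$ be the disjoint union of $X$ and $Y$ together with the edges $xy$ and $x'y'$. It is built from a $6$-cycle by gluing triangles to outer edges and to vertices, so it is outerplanar.

Let $N\ge3$. Take vertices $x_i$ $(i\in\ZZ_N)$ and $y_j$ $(j\in\ZZ_{N+1})$. Place a copy of $X$ with terminals $(x_i,x_{i+1})$ for each $i$, and a copy of $Y$ with terminals $(y_j,y_{j+1})$ for each $j$, all otherwise disjoint. Let $\Omega$ consist of these gadgets and all edges $x_iy_j$. We claim that an embedding of any $H-f$ in $\Omega$ maps each of $X$ and $Y$ isomorphically onto a gadget of the same type, preserving the order of the terminals.

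A bowtie vertex $u$ lies in at least $\mu(u)-1$ triangles of $H-f$. In $\Omega$, a bowtie vertex $u'$ lies in at most $\mu(u')+4$ triangles, and any other vertex lies in at most two. So bowtie vertices are mapped to bowtie vertices, and $\mu$ does not decrease. A bowtie minus an edge is connected, so each bowtie of $H$ is mapped onto a bowtie of $\Omega$. By the choice of the values of $\mu$, the image has the same type and every vertex keeps its role.

Divide the rest of a gadget into \emph{pieces}: the two terminals, and the pairs of new vertices of the pendant triangles. A piece not meeting $f$ must be mapped onto a piece of the image gadget with the same neighbours in the bowtie. At most one piece of the gadget meets $f$. It is still connected to the bowtie within the gadget, so it must be mapped onto the one piece that is left. This proves the claim.

Now infect all the gadgets and the edge $x_0y_0$. By the claim, the process stays within $\Omega$, and an edge $x_iy_j$ is infected precisely when $x_{i-1}y_{j-1}$ or $x_{i+1}y_{j+1}$ is already infected. The element $(1,1)$ generates $\ZZ_N\times\ZZ_{N+1}$, so the process runs for $N(N+1)/2$ rounds on $O(N)$ vertices. As $H$ has minimum degree $2$, adding isolated vertices changes nothing, and the theorem follows.
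\end{proof}

\section{Open problems}\label{sec:problems}

Theorem~\ref{thm:cliques} leaves out one complete hypergraph. For $K_5^{(3)}$, a gate with pins $z,z'$ that has served the pair $xy$ acquires the edge $zz'u$ as soon as $u$ forms tetrahedra with both $zxy$ and $z'xy$. Unlike in Section~\ref{sec:tetra}, we do not know how to make this growth harmless without information about the extremal $K_5^{(3)-}$-free hypergraphs.

\begin{problem}
Does \eqref{eq:main} hold for $H=K_5^{(3)}$?
\end{problem}

For rules that are not stable, \eqref{eq:main} can fail. Let $H=K_r^{(k)-}$ with $k\ge3$. In each round, every $r$-set with at most two missing edges is completed. After a round in which just one edge is infected, no $r$-set has exactly one missing edge, so the next round infects either no edges or at least two. Hence $M_H(n)\le\frac23\binom nk+1$. On the other hand, the complete $(r-1)$-partite $k$-graph shows that $\pi^-(H)\to1$ as $r\to\infty$. So in general the constant must also reflect how many edges the rule is forced to infect at once.

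\begin{problem}
Does $M_H(n)/\binom nk$ converge for every $k$-graph $H$? If $H$ has large minimum codegree, is the limit a rational multiple of $\pi^-(H)$?
\end{problem}

\end{document}
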